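# Minimal compactifications of the universal Jacobian are modular

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the relatively minimal compactifications of the universal Jacobian over $\overline{\mathcal M}_{g,n}$, assuming neither projectivity, nor a group action, nor a modular interpretation. Each is the good moduli space of a smooth stack of torsion-free sheaves. For $n\ge 33$ we construct a smooth one that cannot be joined by flops to any projective one. For $n\ge 41$ we show that they form a non-ranked poset.

## 1. Introduction

We work over $\mathbb C$. Fix $g\ge1$ and $n\ge0$ with $2g-2+n>0$, fix a degree $d$, and put $\chi=d+1-g$. Write $\mathcal M=\mathcal M_{g,n}$ and $\overline{\mathcal M}=\overline{\mathcal M}_{g,n}$. We use the following notation.

- $\mathcal J\to\mathcal M$ is the degree $d$ universal Picard stack, and $J$ is its rigidification by scalars.
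- $G\to\overline{\mathcal M}$ is the generalized Jacobian, parametrizing line bundles of multidegree zero.
- $\mathrm{TF}\to\overline{\mathcal M}$ is the stack of rank one torsion-free sheaves of Euler characteristic $\chi$.

### Previous results

For $g\ge3$, Melo [M1] compactified $\mathcal J$ by a smooth irreducible Artin stack, universally closed over $\overline{\mathcal M}$. This extended Caporaso's construction for $n=0$ [C]. Kass–Pagani [KP] and Melo [M2] later obtained many compactifications from numerical polarizations. Such compactifications are called *classical*.

Call a compactification of $J$ *modular* if it is the relative good moduli space, proper over $\overline{\mathcal M}$, of an open substack of $\mathrm{TF}$. The strongest known result is due to Fava, Pagani and Viviani [FPV3], following work of Pagani–Tommasi, Viviani and Fava on the fine case. It says that the modular compactifications are the spaces $\overline J(\sigma)$ attached to *V-functions* $\sigma$ (see §2). Viviani [V] then proved that the projective ones are exactly the classical ones. Non-projective ones exist when $n>0$ and $2g+n\ge8$.

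These classifications assume that the boundary parametrizes sheaves. We remove that assumption.

### New results

A **compactification** of $J$ is a normal irreducible Deligne–Mumford stack $Y$ with a proper representable morphism $f:Y\to\overline{\mathcal M}$ and an identification $f^{-1}(\mathcal M)=J$. Morphisms of compactifications lie over $\overline{\mathcal M}$ and restrict to the identity of $J$. We write $Y\ge Y'$ if there is a morphism $Y\to Y'$.

We call $Y$ **minimal** if it has canonical singularities and $K_Y$ has non-negative degree on every complete curve in a fibre of $f$.

**Theorem A.** *For a compactification $Y$ the following are equivalent.*

- (a) *$Y$ is minimal.*
- (b) *The birational map from $Y$ to some modular compactification is an isomorphism in codimension one.*
- (c) *The action of $G|_{\mathcal M}$ on $J$ extends to an action of $G$ on $Y$, and $f$ is smooth outside a closed subset of $Y$ of codimension at least two.*
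- (d) *$Y$ is modular.*

*Moreover, fix a V-function $\sigma_0$. Then $\sigma\mapsto\overline J(\sigma)$ is an isomorphism from the poset of V-functions with the same separating part as $\sigma_0$ onto the poset of all minimal compactifications.*

Thus every minimal compactification is the good moduli space of a smooth, irreducible, universally closed stack of sheaves containing $\mathcal J$, as sought in [M1]. The results of [FPV1, FPV3, V] on modular compactifications now give the following.

**Corollary.** *Every minimal compactification is flat over $\overline{\mathcal M}$ with reduced fibres, and has toric terminal Gorenstein singularities. There are finitely many up to isomorphism of stacks over $\overline{\mathcal M}$. For $n=0$, Caporaso's is the only one.*

Call two minimal compactifications **flop equivalent** if they are joined by a finite zigzag of projective morphisms between minimal compactifications. Here *projective* means that there is a relatively ample line bundle. We allow singular intermediate models and arbitrary relative Picard number. Kawamata [K] proved that flops connect birational projective $\mathbb Q$-factorial terminal minimal models. Without projectivity this fails for $J$.

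**Theorem B.** *Let $g\ge1$ and $d$ be arbitrary.*

1. *If $n\ge33$, there is a smooth minimal compactification that is not flop equivalent to any projective one.*
2. *If $n\ge41$, the poset of minimal compactifications contains an interval with maximal chains of lengths $2$ and $3$, so it is not ranked. The same holds for the poset of V-stability conditions on a nodal curve with $41$ pairwise meeting components.*

The last statement answers the question on rankedness in [FPV1, Open question (1)].

For projective $Y$, one can approach Theorem A through an ample class, as in [V]. Our proof instead builds a Cox space over $Y$, in the spirit of Cox and Hu–Keel, and shows that the universal sheaf extends flatly to it. It uses characteristic zero. Theorem B uses a family of mutually blocked wall-crossings. That idea comes from the work of Santos [S] and Liu [L] on disconnected flip graphs.

## 2. Results used

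An open subset is *big* if its complement has codimension at least two.

### V-functions

A *type* $(k;h,A)$ describes one component of a stable curve with two smooth components: $k$ is the number of nodes, $h$ the genus of the component, and $A\subset[n]$ its markings. The complementary type is $(k;g-h-k+1,A^c)$. A *triangle* is the triple of types of the components of a stable curve with three smooth, pairwise meeting components.

A *V-function* is an integer-valued function $\sigma$ on types such that:

- **(V1)** $\sigma(a)+\sigma(a^c)-\chi\in\{0,1\}$. The type $a$ is *degenerate* if this number is $0$.
- **(V2)** A triangle $(a_1,a_2,a_3)$ has $0$, $1$ or $3$ degenerate members. Accordingly, $\sum\sigma(a_i)-\chi$ lies in $\{1,2\}$, $\{1\}$ or $\{0\}$.

V-functions are ordered pointwise. The *separating part* of $\sigma$ is its restriction to the types with $k=1$.

The open substack $\overline{\mathcal J}(\sigma)\subset\mathrm{TF}$ is defined by the inequalities $\chi(I_{C'})\ge\sigma(\operatorname{type}C')$. Here $C'$ runs over the connected subcurves with connected complement, and $I_{C'}$ is $I|_{C'}$ modulo torsion.

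- **(J1)** [FPV3, Theorem A] The map $\sigma\mapsto\overline{\mathcal J}(\sigma)$ is an anti-isomorphism onto the poset of open substacks of $\mathrm{TF}$ with a proper relative good moduli space. This space is denoted $\overline J(\sigma)$. If $\sigma$ has no degenerate type, $\overline J(\sigma)$ is the rigidification of $\overline{\mathcal J}(\sigma)$.
- **(J2)** [FPV1, Theorem C] The morphism $\overline J(\sigma)\to\overline{\mathcal M}$ is flat with reduced fibres.
- **(J3)** [V, Theorem A] If $\overline J(\sigma)$ is projective over $\overline{\mathcal M}$, then $\sigma$ is classical. In particular, for $k\ge2$ we have $\sigma(k;h,A)=\lceil\beta(2h-2+k)+\sum_{i\in A}\alpha_i\rceil$, with real $\beta,\alpha_i$ satisfying $(2g-2)\beta+\sum\alpha_i=\chi$.
- **(J4)** [CMKV] The stack $\mathrm{TF}$ is smooth. On versal deformation spaces, $\mathrm{TF}\to\overline{\mathcal M}$ is the product of a smooth map and one map $(u,v)\mapsto t=uv$ for each node where the sheaf is not free. Here $t$ is the smoothing parameter of the node.

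By (J4), $\mathrm{TF}$ is irreducible and flat over $\overline{\mathcal M}$, and each $\overline J(\sigma)$ is normal.

### Birational geometry

The following facts are étale local, so they apply to algebraic spaces.

- **(B1)** If $Y$ has canonical singularities and $\Lambda_1,\dots,\Lambda_r$ are Weil divisors, then $\bigoplus_{m\in\mathbb Z^r}\mathcal O_Y(\sum m_i\Lambda_i)$ is locally finitely generated. This is [BCHM, Corollaries 1.1.9 and 1.3.2], applied to a small $\mathbb Q$-factorialization of an affine chart.
- **(B2)** The fibres of a projective resolution of canonical singularities are rationally chain connected [HM]. Canonical singularities are rational [KM, Theorem 5.22].
- **(B3)** For a log canonical (lc) pair, an intersection of lc centres is a union of lc centres (Ambro; see [F, Theorem 9.1]).
- **(B4)** A morphism from a normal variety to a smooth one that is étale on a big open set is étale (purity of ramification).

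## 3. Local models and the conditions (a), (b), (c)

A *chart* is an étale map $S\to\overline{\mathcal M}$ from an irreducible affine variety, with induced family $C\to S$, such that:

- The singular fibres lie over a simple normal crossing divisor with irreducible components $\Delta_e=\{t_e=0\}$. Near the corresponding node, $C$ is analytically $xy=t_e$.
- There are sections $s_0,\dots,s_r$ of the smooth locus of $C/S$ that together meet every component of every fibre.
- $K_S$ and $\operatorname{Lie}G$ are trivial.

Charts cover $\overline{\mathcal M}$. When working on a chart, we write $Y$ for $Y\times_{\overline{\mathcal M}}S$.

**Framed sheaves.** Let $F$ parametrize sheaves in $\mathrm{TF}_S$ with trivializations along all the $s_i$. These objects have no automorphisms, so $F$ is a smooth algebraic space. The torus $T=\mathbb G_m^r$ rescales the trivializations along $s_1,\dots,s_r$, and
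$$\mathrm{TF}_S=[F/T]\times B\mathbb G_m.$$
A family of torsion-free sheaves over a smooth base is Cohen–Macaulay. It is therefore determined, together with its trivializations, by its restriction to a big open subset of the base. Hence:

$(*)$ *Two $S$-morphisms from a smooth space to $F$ that agree on a big open set are equal.*

**A reference model.** Let $X\subset[F/T]$ be Esteves' space of $s_0$-quasistable sheaves for some polarization [E]. It is an open, $G$-stable algebraic subspace, proper over $S$.

Over a curve whose only node is separating, the fibre of $X$ is a single $G$-orbit of line bundles. Over an irreducible one-nodal curve, the fibre has two orbits: the dense orbit of line bundles, and an abelian variety of non-free sheaves. With (J4), this shows that the boundary divisors of $X$ are exactly the prime divisors $\operatorname{div}(t_e)$, and that they have normal crossings.

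**Volume forms.** Line bundles form big open subsets of $X$ and $F$. On these subsets the relative tangent bundles are trivialized by the actions of $G$ and of its extension by $T$, the group of framed line bundles of multidegree zero. We obtain nowhere vanishing top forms $\omega$ on $X$ and $\Omega$ on $F$. On the $T$-torsor $F|_X$, in local fibre coordinates,
$$\Omega=\omega\wedge d\log z_1\wedge\dots\wedge d\log z_r.\tag{1}$$

Consider the condition

(b′) *On every chart, the map $X\dashrightarrow Y$ is an isomorphism in codimension one.*

To prove (b′), it suffices to show that $Y\dashrightarrow X$ contracts no divisor. Indeed, $Y$ has at least one divisor dominating each $\Delta_e$, and $X$ has exactly one.

**Lemma 1.** *We have* (a)$\Leftrightarrow$(b′) *and* (d)$\Rightarrow$(c)$\Rightarrow$(b′). *Consequently* (b)$\Leftrightarrow$(b′).

*Proof.* Choose a smooth variety $W$, projective over $S$, with birational morphisms $p:W\to X$ and $q:W\to Y$.

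(b′)$\Rightarrow$(a). The form $\omega$ has divisor $0$ on $Y$ and is regular on $W$. So $K_Y\sim0$ on the chart, and $Y$ is canonical.

(a)$\Rightarrow$(b′). Write $K_W=p^*K_X+E=q^*K_Y+E'$. The divisor $E\ge0$ contains every $p$-exceptional divisor, and $E'\ge0$ is $q$-exceptional. Since $K_X\sim0$, the divisor $E-E'$ is $p$-nef. Also $p_*(E'-E)\ge0$. The negativity lemma [KM, Lemma 3.39] gives $E'\ge E$. So every $p$-exceptional divisor is $q$-exceptional.

(d)$\Rightarrow$(c). Tensoring by line bundles of multidegree zero preserves $\overline{\mathcal J}(\sigma)$. The action descends because good moduli spaces commute with base change. Smoothness in codimension one follows from (J2).

(c)$\Rightarrow$(b′). Let $y$ be a general point of a boundary divisor of $Y$. Then $f$ is smooth at $y$, and $\varphi:Y\dashrightarrow X$ is defined at $y$. Take a local analytic section $\gamma$ of $f$ through $y$. Since $X$ is smooth, $X\to S$ is a submersion along the section $\varphi\gamma$, so this section consists of line bundles. Its orbit map $G\to X$ is therefore a local isomorphism. Near the identity, that map is the composite of $\varphi$ with the orbit map of $\gamma$. Hence $\varphi$ is étale at $y$, and contracts no divisor. ∎

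## 4. Proof of Theorem A

Assume (b′) and fix a V-function $\sigma_0$. By Lemma 1, $Y$ is canonical. In Steps 1–4 we work on a chart.

### Step 1. $Y$ equals $X$ over a big open subset of $S$

Let $U\subset X$ be the largest open set on which $\psi:X\dashrightarrow Y$ is an open immersion.

A section of $\operatorname{Lie}G$ gives a vertical vector field on $X$, hence on a big open subset of $Y$, hence on $Y$ by normality. Both spaces are proper over $S$, so these fields integrate to holomorphic flows [Ka]. The flows agree on $J$. They therefore preserve the closure of the graph of $\psi$, and so preserve $U$. The exponential map of each fibre of $G$ is surjective, so $U$ is a union of $G$-orbits.

The set $U$ meets every boundary divisor. So there is a big open set $S^1\subset S$, containing all smooth curves and only curves with at most one node, over which $U$ contains all line bundles of $X$.

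Let $b\in S^1$ and $y\in Y_b\setminus\psi(U)$. Then $p(q^{-1}(y))$ lies in $X_b\setminus U$, which is an abelian variety. By (B2), $p(q^{-1}(y))$ is a point. Zariski's main theorem now shows that $\psi^{-1}$ is a morphism over $S^1$. By (B4) it is an isomorphism there.

This argument also applies to $\overline J(\sigma_0)$. Shrinking $S^1$, we may assume that $X$, $Y$ and $\overline J(\sigma_0)$ have the same restriction $Y^1$ to $S^1$. The open immersion $j:Y^1\to Y$ has big image.

### Step 2. The Cox space

Let $F^1\subset F$ be the open set of points over $S^1$ whose sheaf lies in $\overline{\mathcal J}(\sigma_0)$. The map $[F^1/T]\to Y^1$ is a good moduli space. So $\rho:F^1\to Y^1$ is affine, with $(\rho_*\mathcal O)^T=\mathcal O_{Y^1}$ [A]. Put
$$\mathcal R=j_*\rho_*\mathcal O_{F^1}=\bigoplus_{m\in\mathbb Z^r}\mathcal R_m,\qquad Z=\operatorname{Spec}_Y\mathcal R .$$

*The algebra $\mathcal R$ is locally finitely generated.* Over $J$, the map $\rho$ is a $T$-torsor. Over $\Delta_e$, the space $F^1$ has one boundary divisor, or two if the node is separating of degenerate type. Each has multiplicity one in $\operatorname{div}(t_e)$. Each dominates the prime divisor $Y_e=\operatorname{div}_Y(t_e)$, because at a separating node, twisting by a component identifies any two bidegrees.

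Choose semi-invariant rational functions $z^m$ on $F$, multiplicatively in $m$. Testing regularity along divisors gives
$$\mathcal R_m=\mathcal O_Y\Big(\sum_i m_i\Lambda_i+\sum_e c_e(m)Y_e\Big)z^m .$$
Here the $\Lambda_i$ are fixed Weil divisors, and $c_e(m)$ is the minimum of the orders of $z^m$ along the divisors over $\Delta_e$.

Cover $\mathbb R^r$ by finitely many rational polyhedral cones on which all the $c_e$ are linear. The $Y_e$ are principal. So the part of $\mathcal R$ graded by one cone is isomorphic to the corresponding part of the algebra in (B1). It is finitely generated by (B1) and Gordan's lemma. This proves the claim.

Thus $Z$ is separated and of finite type, and $Z\to Y$ is a good quotient by $T$. Over any affine chart of $Y$, the spaces $Z$ and $F^1$ have the same regular functions. Hence $Z$ is normal and contains $F^1$ as a big open subset.

### Step 3. The singularities of $Z$

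**Lemma 2.** *The space $Z$ is canonical. If $D,D'$ are distinct analytic branches of $\{t_e=0\}$ at a point $z\in Z$, then $D\cap D'$ contains points of $F^1$ arbitrarily close to $z$.*

*Proof.* The form $\Omega$ has divisor $0$ on $Z$. So a divisorial valuation $\nu$ centred on $Z$ has log discrepancy $a(\nu)=1+\operatorname{ord}_\nu\Omega$.

Let $P\to X$ be the $(\mathbb P^1)^r$-bundle compactifying the torsor $F|_X$, and let $\partial$ be its fibrewise toric boundary. Since $P$ is proper over $S$, the valuation $\nu$ has a centre on $P$. By (1), $\operatorname{div}_P\Omega=-\partial$. Therefore $a(\nu)-\nu(t_e)$ is the log discrepancy of $\nu$ for both pairs
$$(Z,\operatorname{div}t_e)\qquad\text{and}\qquad(P,\partial+\operatorname{div}t_e).$$
The second is a reduced normal crossing pair. Hence $a(\nu)\ge\nu(t_e)$, and the first pair is lc. Since $Z$ is smooth where all the $t_e$ are nonzero, this inequality also shows that $Z$ is canonical.

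If $a(\nu)=\nu(t_e)$, the centre of $\nu$ on $P$ is a stratum of the second pair contained in $\{t_e=0\}$. By (J4), every such stratum dominates $\Delta_e$. So every lc centre of $(Z,\operatorname{div}t_e)$ dominates $\Delta_e$, and its generic point lies in $F^1$.

Pass to an étale neighbourhood of $z$ in which the analytic branches are distinct irreducible components. Then $D$ and $D'$ are lc centres. By (B3), so is each component of $D\cap D'$ through $z$. The lemma follows. ∎

### Step 4. The universal sheaf extends to $Z$

The space $C_Z=C\times_SZ$ is normal, because it is flat over the normal space $Z$ with nodal fibres and smooth generic fibre. Let $\mathcal I$ be the reflexive extension to $C_Z$ of the universal sheaf on $C_{F^1}$.

**Proposition 3.** *The sheaf $\mathcal I$ is flat over $Z$, with rank one torsion-free fibres.*

*Proof.* We argue analytically. Fix $z\in Z$ over $b\in S$. Let $V$ be a Stein neighbourhood of $z$, which we shrink as needed, and put $V^1=V\cap F^1$.

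*Smooth points of $C_b$.* Near such a point, $C_Z$ is $V\times\mathbb D$ for a disc $\mathbb D$. We claim that if $\mathcal I$ is trivial on $V^1\times\{c\}$ for one $c\in\mathbb D$, then it is trivial on $V\times\mathbb D$.

Let $\mu:V'\to V$ be a resolution that is an isomorphism over $V^1$. The reflexive pullback $N$ of $\mathcal I$ to $V'\times\mathbb D$ is a line bundle. Let $N_c$ be its restriction to $V'\times\{c\}$. The given trivialization extends to a section of the reflexive hull of $\mu_*N_c$, so it is a meromorphic section of $N_c$. Its divisor is $\mu$-exceptional. After twisting $N$ by an exceptional divisor, we may assume that $N_c$ is trivial.

By Lemma 2 and (B2), $V$ has rational singularities, so $H^1(V'\times\mathbb D,\mathcal O)=0$. Thus $N$ is determined by its Chern class in $H^2(V'\times\mathbb D,\mathbb Z)=H^2(V',\mathbb Z)$, and this class vanishes. So $\mathcal I$ is trivial on $V^1\times\mathbb D$. The claim follows by reflexivity.

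Consider the set of smooth points $c\in C_b$ such that $\mathcal I$ is invertible at $(z,c)$. By the claim, it is open and closed in the smooth locus of $C_b$. It contains every $s_i(b)$, because $s_i^*\mathcal I$ is trivialized on $V^1$. The sections meet every component, so it is the whole smooth locus.

*Nodes of $C_b$.* Near a node, $C_Z$ is $\{xy=t\}\subset V\times\mathbb D^2$, with $t=t_e$. Let $D_1,\dots,D_l$ be the branches of $\{t=0\}$ at $z$. Each has multiplicity one. Over $D_i$ lie two prime divisors,
$$E_i=D_i\times\{x=0\},\qquad E_i'=D_i\times\{y=0\}.$$

A general linear combination of local generators of $\mathcal I$ generates $\mathcal I$ at the general points of both branches of the fibre over $z$. Let $D$ be its divisor, so that $\mathcal I\cong\mathcal O(D)$. After shrinking, $D$ is finite over $V$. For general $v\in V$, put
$$Q(v,\xi)=\prod_{w\in D_v}(\xi-x(w)),$$
counting points with multiplicity. The coefficients are bounded, so they extend holomorphically to the normal space $V$.

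Where $t\ne0$, the function $x$ is a coordinate on the fibres, so $\operatorname{div}Q(v,x)=D$ there. Since $Q$ is monic, it does not vanish identically on any $E_i'$. It follows that
$$\mathcal I\cong\mathcal O\Big(-\sum a_iE_i\Big)$$
for some integers $a_i$. As $\operatorname{div}x=\sum E_i$, we may assume that all $a_i\ge0$ and that $a_1=0$.

We show that $a_i\le1$ for $i\ne1$. By Lemma 2, there is a point $z'\in D_1\cap D_i\cap V^1$. By (J4), near $z'$ we have $t=u'v'$ for coordinates with $D_i=\{u'=0\}$ and $D_1=\{v'=0\}$. At the node over $z'$, the sheaf $\mathcal I$ is the $a_i$-th symbolic power of the ideal $(x,u')$ on $xy=u'v'$. This module needs $a_i+1$ generators, namely the monomials of degree $a_i$ in $x,u'$. But over $F^1$ the sheaf $\mathcal I$ is a family of rank one torsion-free sheaves on nodal curves, so two generators suffice. Thus $a_i\le1$.

Near a point $(z,0,y_0)$ with $y_0\ne0$, the space $C_Z$ is the product of $V$ and a disc, $E_i$ is the pullback of $D_i$, and $\mathcal I$ is invertible. Hence $\sum a_iD_i=\operatorname{div}u$ for some $u\in R:=\mathcal O_{V,z}$. Since $0\le a_i\le1$, the element $u$ divides $t$ and $R/u$ is reduced. So $\mathcal I$ is isomorphic to the ideal
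$$I=(x,u)\subset R\{x,y\}/(xy-t).$$

If $u$ is a unit, we are done. Otherwise, the quotient by $I$ is $(R/u)\{y\}$, which has Tor-dimension one over $R$. So $I$ is $R$-flat, and there is an exact sequence
$$0\to\mathbb C\{y\}\to I\otimes_R\mathbb C\to x\,\mathbb C\{x\}\to0 .$$
The fibre is therefore torsion-free of rank one on each branch. ∎

The trivializations of the line bundles $s_i^*\mathcal I$ extend from $F^1$ to $Z$ by normality. We get a morphism $Z\to F$ extending the inclusion of $F^1$. It is étale by (B4). It is also birational, and $Z$ is separated, so it is an open immersion. It is $T$-equivariant by $(*)$.

We have shown that *$[Z/T]\times B\mathbb G_m$ is an open substack of $\mathrm{TF}_S$ with good moduli space $Y$.*

### Step 5. Gluing

Let $\mathrm{TF}^*\subset\mathrm{TF}$ be the complement of those boundary divisors that do not meet $\overline{\mathcal J}(\sigma_0)$. Let $\mathcal U_Y\subset\mathrm{TF}^*$ be the domain of definition of the rational map $\mathrm{TF}^*\dashrightarrow Y$ over $\overline{\mathcal M}$. Its formation commutes with smooth base change. So on a chart, its preimage in $F$ is the domain of definition $Z'$ of $F^*\dashrightarrow Y$, where $F^*$ is the preimage of $\mathrm{TF}^*$. Note that $F^1$ is big in $F^*$, since $F$ is flat over $S$.

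We claim that $Z'=Z$. Every divisor of the open set $Z\subset F$ meets $F^1$, so $Z\subset F^*$. Hence $Z\subset Z'$. Conversely, $Z'$ is smooth and maps to $Y$, and $Z$ is affine over $Y$. So the inclusion $F^1\to Z$ extends to $Z'\to Z$. By $(*)$, the composite $Z'\to Z\subset F$ is the inclusion. Hence $Z'\subset Z$.

Therefore $\mathcal U_Y\to Y$ is a relative good moduli space. This proves (d), and with Lemma 1 the equivalence of (a)–(d).

By (J1), $\mathcal U_Y=\overline{\mathcal J}(\sigma)$ for a unique $\sigma$. This stack has the same boundary divisors as $\overline{\mathcal J}(\sigma_0)$. So the two stacks allow the same bidegrees on curves with a single separating node, and $\sigma$ has the same separating part as $\sigma_0$.

Conversely, let $\sigma$ have this separating part, and put $Y=\overline J(\sigma)$. The preimage of $\overline{\mathcal J}(\sigma)$ in $F$ is smooth, is affine over $Y$, and contains $F^1$ as a big open subset. It is therefore $\operatorname{Spec}_Y\mathcal R$, and $(*)$ gives $\overline{\mathcal J}(\sigma)=\mathcal U_Y$. This proves bijectivity.

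Finally, if $\sigma\ge\sigma'$, the inclusion of stacks induces a morphism $\overline J(\sigma)\to\overline J(\sigma')$. In the other direction, a morphism $Y\to Y'$ gives $\mathcal U_Y\subset\mathcal U_{Y'}$, hence $\sigma\ge\sigma'$ by (J1). Theorem A is proved. ∎

## 5. Proof of Theorem B

### 5.1. Encoding a graph by sets of markings

Let $\Gamma$ be a finite simple graph with a proper vertex colouring $c$ by $\mathbb Z/3$. A *height function* is an integer function $H$ on the vertices such that $H\equiv c\pmod3$, and $|H(u)-H(v)|\le2$ for adjacent $u,v$. Write $\delta_u$ for the indicator function of a vertex $u$. The following are height functions:

- for $j=0,1,2$, the function $B_j\equiv c$ with values in $\{j,j+1,j+2\}$;
- for each vertex $u$, the function $B_{c(u)}+3\delta_u$;
- for each non-adjacent pair $u,u'$ with $c(u')=c(u)+2$, the function $B_{c(u)}+3\delta_u-3\delta_{u'}$.

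Their number is
$$N(\Gamma)=3+\#\{\text{vertices}\}+\#\{\text{non-adjacent pairs of different colours}\}.$$
Suppose $n\ge N(\Gamma)$, and list them as $H_1,\dots,H_n$, with repetitions if necessary. For adjacent $u,v$, define the *edge set*
$$A_{uv}=\{i:H_i(u)>H_i(v)\}.$$
It is nonempty and proper, and $A_{vu}=A_{uv}^c$. The vector $3\cdot\mathbf 1_{A_{uv}}$ differs from $(H_i(u)-H_i(v))_i$ by a constant.

Let $L\subset\mathbb R^n$ be the space of vectors $\big(a+\sum_va_vH_i(v)\big)_i$ with $\sum_va_v=0$.

**Lemma 4.** *The non-constant $0/1$ vectors in $L$ are exactly the vectors $\mathbf 1_{A_{uv}}$, and these are distinct. Three edge sets that partition $[n]$ have the form $A_{uv},A_{vw},A_{wu}$ for a $3$-cycle of $\Gamma$. Conversely, for every $3$-cycle, either these three sets or their complements partition $[n]$.*

*Proof.* Put $\Phi(H)=a+\sum a_vH(v)$. Then
$$3a_u=\Phi(B_{c(u)}+3\delta_u)-\Phi(B_{c(u)}).$$
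So a vector in $L$ determines its coefficients. In particular the edge sets are distinct.

Suppose that $\Phi$ takes values in $\{0,1\}$ on our list. For $u$ of colour $j$, we have $3a_u\in\{0,\varepsilon_j\}$, where $\varepsilon_j=1-2\Phi(B_j)$. The sum of these numbers is $\Phi(B_{j+1})-\Phi(B_j)$, with indices modulo $3$, and this also lies in $\{0,\varepsilon_j\}$. So each colour has at most one nonzero coefficient, equal to $\pm1/3$.

Since $\sum a_v=0$, a non-constant $\Phi$ has the form $a+(H(u)-H(v))/3$, with $u,v$ of different colours. If $u,v$ were not adjacent, the three kinds of listed functions would give three distinct values of $\Phi$. So they are adjacent, and the vector is $\mathbf 1_{A_{uv}}$.

By uniqueness of coefficients, the indicators of three edge sets have constant sum exactly when the three ordered edges form a cycle. The constant is then $1$ or $2$, because edge sets are nonempty and proper. ∎

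### 5.2. V-functions from orientations

For $A\subset[n]$, put $\epsilon(A)=1$ if $n\in A$ and $\epsilon(A)=0$ otherwise. Put $\kappa(A)=\chi\,\epsilon(A)$. For nonempty proper $A$, define the type
$$\langle A\rangle=(2;(g-1)\epsilon(A),A).$$
Then $\langle A\rangle^c=\langle A^c\rangle$. Every partition of $[n]$ into three nonempty sets gives a triangle of such types, realized by a cycle of three curves.

Choose $(\beta,\lambda)\in\mathbb R\times L^\perp$ very general, and put
$$\phi(k;h,A)=\kappa(A)+\beta\big(2h-2+k-(2g-2)\epsilon(A)\big)+\sum_{i\in A}\lambda_i .$$
The values of $\phi$ sum to $\chi$ on complementary pairs and on triangles. A value is an integer exactly when the coefficient of $\beta$ vanishes and $\mathbf 1_A\in L$. By Lemma 4, this happens exactly for the types $\langle A_{uv}\rangle$, and the value is then $\kappa(A_{uv})$.

Let $\eta$ be an orientation of some of the edges of $\Gamma$. Define $\sigma_\eta=\lceil\phi\rceil$, except that
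$$\sigma_\eta\langle A_{uv}\rangle=\kappa(A_{uv})+1\quad\text{whenever }u\to v\text{ in }\eta .$$
Call $\eta$ *admissible* if each $3$-cycle of $\Gamma$ either has no oriented edge, or has oriented edges in both directions around the cycle.

**Lemma 5.** *The function $\sigma_\eta$ is a V-function if and only if $\eta$ is admissible. Its degenerate types correspond to the unoriented edges.*

*Proof.* Axiom (V1) and the description of the degenerate types are immediate. On a triangle, $\phi$ has $0$, $1$ or $3$ integer values. We compute $\sum\sigma_\eta-\chi=\sum(\sigma_\eta-\phi)$ in each case.

With no integer value, the sum is an integer strictly between $0$ and $3$, so (V2) holds. With one integer value, the other two types contribute exactly $1$. The integer type contributes $0$ or $1$, and $0$ if it is degenerate. So (V2) holds again.

By Lemma 4, the triangles with three integer values correspond to the $3$-cycles of $\Gamma$. The sum counts the edges oriented in one given direction around the cycle. So (V2) for these triangles is exactly admissibility. ∎

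Take $\sigma_0=\lceil\phi\rceil$, the V-function of the empty orientation, in Theorem A. All V-functions below have the same separating part as $\sigma_0$. By (V1), the V-functions $\ge\sigma_0$ are exactly the $\sigma_\eta$ with $\eta$ admissible.

### 5.3. The example

Let $\Gamma$ have vertex set $\mathbb Z/15$, coloured by reduction modulo $3$. Join two vertices when their difference is a unit. The non-adjacent pairs of different colours are the $15$ pairs $\{u,u+5\}$, so $N(\Gamma)=33$.

The units are $\pm1,\pm2,\pm4,\pm8$. Orient all edges by
$$x\to x+s,\qquad s\in\{1,2,4,8\},$$
and call this orientation $\eta_1$. Since $15$ is not a sum of three powers of $2$, there is no directed $3$-cycle. So $\eta_1$ is admissible. By Lemma 5, (J1) and Theorem A, $Y_1=\overline J(\sigma_{\eta_1})$ is a smooth minimal compactification.

Let $\mathcal P=\{A_{uv}:u\to v\}$. Doubling permutes $\{1,2,4,8\}$ modulo $15$. So each $A\in\mathcal P$ has the form $A_{x,x+2s}$ with $s\in\{1,2,4,8\}$. We call
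$$A'=A_{x,x+s},\qquad A''=A_{x+s,x+2s}$$
its *halves*. They lie in $\mathcal P$. By Lemma 4,
$$\text{either }A',\,A'',\,A^c\text{ or their complements partition }[n].\tag{2}$$

For a V-function $\sigma$, put
$$\theta_\sigma(A)=\begin{cases}\sigma\langle A\rangle-\kappa(A)&\text{if }\langle A\rangle\text{ is degenerate},\\ \sigma\langle A\rangle-\kappa(A)-\tfrac12&\text{otherwise.}\end{cases}$$
The axioms give three properties:

- $\theta_\sigma(A^c)=-\theta_\sigma(A)$.
- $\theta_\sigma$ sums to zero on every three-part partition with a degenerate member.
- If $\sigma\ge\sigma'$, then either $\theta_\sigma(A)=\theta_{\sigma'}(A)$, or $\theta_{\sigma'}(A)$ is an integer and $\theta_\sigma(A)=\theta_{\sigma'}(A)\pm\frac12$.

Call $\sigma$ *positive* if $\theta_\sigma>0$ on $\mathcal P$. The function $\sigma_{\eta_1}$ is positive.

**Lemma 6.** *If $\sigma$ is positive, then $\overline J(\sigma)$ is not projective over $\overline{\mathcal M}$.*

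*Proof.* Otherwise, (J3) gives $\sigma\langle A\rangle=\kappa(A)+\lceil\ell(A)\rceil$ for an additive set function $\ell$ with $\ell([n])=0$. Positivity gives $\ell>0$ on $\mathcal P$. By (2), $\ell(A)=\ell(A')+\ell(A'')$ for all $A\in\mathcal P$. This is impossible when $A$ minimizes $\ell$ on $\mathcal P$. ∎

**Lemma 7.** *Suppose that $\sigma\ge\sigma'$ and that $\overline J(\sigma)\to\overline J(\sigma')$ is projective. Then $\sigma$ is positive if and only if $\sigma'$ is.*

*Proof.* If $\sigma'$ is positive, so is $\sigma$, by the third property above.

Suppose that $\sigma$ is positive and $\sigma'$ is not. Then $\theta_{\sigma'}\ge0$ on $\mathcal P$, and the set
$$\mathcal Q=\{A\in\mathcal P:\theta_{\sigma'}(A)=0\}$$
is nonempty. For $A\in\mathcal Q$, (2) gives $\theta_{\sigma'}(A')+\theta_{\sigma'}(A'')=0$. So $\mathcal Q$ is closed under taking halves.

Pull back a relatively ample line bundle from $\overline J(\sigma)$ to $\overline{\mathcal J}(\sigma)$. This stack is big in the smooth stack $\overline{\mathcal J}(\sigma')$, because the two agree over curves with at most one node. So the pullback extends to a line bundle $\mathcal N$ on $\overline{\mathcal J}(\sigma')$. Scalar automorphisms act trivially on $\mathcal N$.

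*Weights.* Suppose $\theta_{\sigma'}(A)=0$. Consider curves glued at two nodes from a stable curve of type $\langle A\rangle$ and one of type $\langle A^c\rangle$. On these, consider sheaves $I'\oplus I''$ with one summand on each part, where $\chi(I')=\kappa(A)$ and $\chi(I'')=\kappa(A^c)$.

Such data are parametrized by a product of two stacks of torsion-free sheaves, which is irreducible. Those in $\overline{\mathcal J}(\sigma')$ form an open substack, containing all the data whose two parts are smooth. On this connected substack, scaling $I'$ acts on $\mathcal N$ with a constant weight. Call it $\ell(A)$. Then $\ell(A^c)=-\ell(A)$.

Let $[n]=A_1\sqcup A_2\sqcup A_3$ with all $\theta_{\sigma'}(A_i)=0$. On a cycle of three smooth curves of types $\langle A_i\rangle$, take $I_1\oplus I_2\oplus I_3$ with $\chi(I_i)=\kappa(A_i)$. This sheaf lies in $\overline{\mathcal J}(\sigma')$, and scaling $I_i$ has weight $\ell(A_i)$. Scalars act trivially, so $\sum\ell(A_i)=0$. By (2),
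$$\ell(A)=\ell(A')+\ell(A'')\qquad\text{for }A\in\mathcal Q.\tag{3}$$

*Signs.* Let $A\in\mathcal Q$. Then $\theta_\sigma(A)=\frac12$, that is, $\sigma\langle A\rangle=\kappa(A)+1$ and $\sigma\langle A^c\rangle=\kappa(A^c)$. Take $I',I''$ as above on a curve with two smooth components. The extensions
$$0\to I'\to I\to I''\to0$$
form a space $\mathbb C^2$, with one coordinate for each node. Scaling $I'$ acts on it by homotheties. We get a map $[\mathbb C^2/\mathbb G_m]\to\overline{\mathcal J}(\sigma')$.

The non-split extensions satisfy the inequalities for $\sigma$, so they define a map $\mathbb P^1\to\overline J(\sigma)$. This map is non-constant: over this curve $\overline{\mathcal J}(\sigma)$ contains only simple sheaves, and the family has both free and non-free members. Its composite with the map to $\overline J(\sigma')$ is constant, because it extends over $[\mathbb C^2/\mathbb G_m]$. Hence $\mathcal N$ has positive degree on $\mathbb P^1$.

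That degree is the weight of $\mathcal N$ at the origin, up to a sign convention independent of $A$. So the numbers $\ell(A)$, for $A\in\mathcal Q$, are nonzero and have the same sign. Choosing $|\ell(A)|$ minimal contradicts (3). ∎

**Proof of Theorem B(1).** By Theorem A, every morphism between minimal compactifications has the form $\overline J(\sigma)\to\overline J(\sigma')$ with $\sigma\ge\sigma'$. By Lemma 7, every compactification flop equivalent to $Y_1$ has a positive V-function. By Lemma 6, none of them is projective. ∎

**Proof of Theorem B(2).** Add to $\Gamma$ a vertex $w$ of colour $2$ and three oriented edges
$$\alpha:0\to w,\qquad\gamma:w\to1,\qquad\gamma':w\to4 .$$
The new graph $\Gamma^+$ has $N(\Gamma^+)=3+16+22=41$. Its orientation $\eta^+$ has no directed $3$-cycle. Apply §5.2 to $\Gamma^+$. The interval $[\sigma_0,\sigma_{\eta^+}]$ consists of the admissible orientations obtained from $\eta^+$ by forgetting the directions of some edges.

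In a $3$-cycle with $x\to y\to z$ and $x\to z$, admissibility allows us to forget no edge, all three edges, or exactly one of $x\to y$ and $y\to z$. So forgetting $x\to x+2s$ forces us to forget $x\to x+s$ and $x+s\to x+2s$. Repeating this, we must forget every edge of $\Gamma$ leaving $x$, then every edge of $\Gamma$ leaving $x+1$, and so on. Thus forgetting one edge of $\Gamma$ forces us to forget all of $\Gamma$, and then also $\alpha,\gamma,\gamma'$.

The only new $3$-cycles are $\{0,w,1\}$ and $\{0,w,4\}$. So the possible sets of forgotten edges are exactly
$$\emptyset,\quad\{\alpha\},\quad\{\gamma\},\quad\{\gamma'\},\quad\{\gamma,\gamma'\},\quad\text{all edges}.$$
The maximal chain through $\{\alpha\}$ has length $2$. The maximal chain through $\{\gamma\}$ and $\{\gamma,\gamma'\}$ has length $3$. Theorem A transfers this interval to the poset of minimal compactifications.

Finally, take $g=1$ and $n=41$. The non-separating types are then exactly the nonempty proper subsets of $[n]$, and the triangles are exactly the three-part partitions. On these, (V1) and (V2) are the axioms of [FPV1] for a V-stability condition on a curve with $n$ pairwise meeting components. So the same interval occurs in that poset. ∎

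## References

- [A] J. Alper, *Good moduli spaces for Artin stacks*, Ann. Inst. Fourier 63 (2013).
- [BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).
- [C] L. Caporaso, *A compactification of the universal Picard variety over the moduli space of stable curves*, J. Amer. Math. Soc. 7 (1994).
- [CMKV] S. Casalaina-Martin, J. Kass, F. Viviani, *The local structure of compactified Jacobians*, Proc. London Math. Soc. 110 (2015).
- [E] E. Esteves, *Compactifying the relative Jacobian over families of reduced curves*, Trans. Amer. Math. Soc. 353 (2001).
- [F] O. Fujino, *Fundamental theorems for the log minimal model program*, Publ. RIMS 47 (2011).
- [FPV1] M. Fava, N. Pagani, F. Viviani, *A new class of compactified Jacobians for families of reduced curves*, arXiv:2505.08609.
- [FPV3] M. Fava, N. Pagani, F. Viviani, *A complete classification of modular compactifications of the universal Jacobian*, arXiv:2603.05455.
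- [HM] C. Hacon, J. McKernan, *On Shokurov's rational connectedness conjecture*, Duke Math. J. 138 (2007).
- [K] Y. Kawamata, *Flops connect minimal models*, arXiv:0704.1013.
- [Ka] W. Kaup, *Infinitesimale Transformationsgruppen komplexer Räume*, Math. Ann. 160 (1965).
- [KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.
- [KP] J. Kass, N. Pagani, *The stability space of compactified universal Jacobians*, Trans. Amer. Math. Soc. 372 (2019).
- [L] G. Liu, *A zonotope and a product of two simplices with disconnected flip graphs*, Discrete Comput. Geom. 59 (2018).
- [M1] M. Melo, *Compactified Picard stacks over the moduli stack of stable curves with marked points*, arXiv:0811.0763.
- [M2] M. Melo, *Universal compactified Jacobians*, Port. Math. 76 (2019).
- [S] F. Santos, *A point set whose space of triangulations is disconnected*, J. Amer. Math. Soc. 13 (2000).
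- [V] F. Viviani, *On the projectivity of compactified universal Jacobians*, arXiv:2608.21994.
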